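\documentclass[aps,pre,preprint,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\,\mathrm{sech}}
\newcommand{\sgn}{\,\mathrm{sgn}}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\title{Selection of kinks by successive jams in car-following models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Close to the threshold of absolute stability, car-following models reduce to a modified Korteweg-deVries (mKdV) equation with small corrections, and a solvability condition singles out one of its kinks. It has been argued that this condition implies no dynamical selection. We prove that on an open road the kink is selected by a succession of jams. Our results hold for the full model, including its reaction delay, and for all time. Each kink converts the spacing it meets into a new one, by a map for which the solvability kink is an attracting cycle of period two. For every initial spacing in a metastable range and every $N$, an open set of maneuvers of the leading car produces $N$ jams that widen forever, followed by a weak shock. The approach to this pattern is exponential along the line of cars. The spacings in and between the jams are iterates of the map. They do not depend on the maneuver, and they converge geometrically to the selected spacings. If the initial spacing is close enough to a selected one, the leading car may finish at its original speed, so that a localized disturbance of uniform flow suffices.
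\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Car-following models build a description of traffic out of a rule for a single driver, who accelerates according to the headway, its rate of change, and the car's own speed, possibly after a delay \cite{Bando,Jiang,Wilson}. Uniform flow is possible at any spacing, and is typically unstable over some range of spacings. When a parameter is changed so that this range shrinks to a point, the model reaches the threshold of absolute stability. Near that threshold many models reduce to an mKdV equation plus small corrections \cite{KS,Kurtze13}, and the hyperbolic-tangent kinks of that equation describe the edges of jams.

The kinks come in all amplitudes, whereas simulated jams have spacings that are insensitive to initial conditions \cite{Bando}. Komatsu and Sasa \cite{KS} found that the corrections impose a solvability condition with a single root, and that this root matches simulations on a ring. They did not derive a dynamics that leads to it.

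Kurtze \cite{Kurtze17} reexamined the calculation for an open road. He showed that the solvability integral only relates the spacings on the two sides of a kink, and that a single kink cannot drift in amplitude. He then followed localized ``inclusions'' by a multiple-time-scales method, and found conditions under which an inclusion splits into two separating kinks. The spacing between those kinks is, to leading order, the mirror image of the initial one. He asked for solutions in which jams produce further spacings, perhaps a selected one, and suggested that traffic might instead alternate irregularly between spacings without converging. These calculations are formal, and are carried to first order in the corrections.

Other work gives hints of what happens. In simulations, Kerner and Konh\"auser \cite{KK} found that a growing cluster changes the density downstream of itself, and Berg and Woods \cite{BW} found fronts leading from the upstream headway to a new intermediate headway. Such fronts are known in the theory of conservation laws as undercompressive shocks, and the rule relating their two sides as a kinetic relation \cite{JMS,LeFloch}. Periodic waves of the corrected mKdV equation have been studied asymptotically by Hattam \cite{Hattam}. On the rigorous side, Ikeda and Miyaji \cite{IM} recently constructed single fronts, pulses and periodic waves in the optimal velocity model with a steep velocity function. Those are existence theorems for waves that move rigidly, and do not describe how a spacing comes to be selected.

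Our aim here is to answer Kurtze's question, with proofs, for the unreduced model. A kink travels upstream faster than small disturbances do. It therefore takes the upstream spacing as given, and sets the spacing of the cars that have passed through it. The next kink starts from that new spacing. We show that this iteration converges to the kink of Komatsu and Sasa. We also show that trains containing any number of such kinks attract an open set of solutions that start from uniform flow.

Several of our tools are borrowed. Exponentially weighted norms go back to Sattinger \cite{Sattinger} and to Pego and Weinstein \cite{PW}, and their use for traffic kinks was proposed in Ref.~\cite{KS}. Our treatment of a single front follows the long-wave method of Friesecke and Pego \cite{FP}, together with the Miura transformation as used by Merle and Vega \cite{MV}. Separating waves have been joined together in other systems \cite{Wright,HW,LS}, also with time-dependent weights \cite{GH}. What is new is the selection mechanism and the stable trains that realize it.

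Section \ref{sec:map} rewrites the model as a map from each car to its follower. Section \ref{sec:fronts} constructs the fronts and finds the sequence of spacings, and Section \ref{sec:stability} establishes the linear stability of each front. The main theorem is stated and proved in Section \ref{sec:long}. Section \ref{sec:discussion} discusses its meaning and its limits.

\section{\label{sec:map}Reduction to a map between cars}

With car $n+1$ ahead of car $n$, the model is
\begin{equation}
 \dot x_n=v_n,\qquad \dot v_n(t+t_d)=A(x_{n+1}-x_n,\,v_{n+1}-v_n,\,v_n),
 \label{model}
\end{equation}
where $A(h,\dot h,v)$ is smooth, with $A_h>0$, $A_{\dot h}\ge0$ and $A_v<0$. Uniform flow at spacing $\Delta$ has the speed $V_s(\Delta)$ given by $A(\Delta,0,V_s)=0$. In that state we define
\begin{equation}
 \tau=-1/A_v,\quad \lambda=\tau A_{\dot h},\quad b=1+2\lambda,\quad \Omega_c=b/2\tau,\quad r=t_d/\tau .
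\end{equation}
The model depends smoothly on a small parameter $\epsilon$, and we adopt the conditions of Ref.~\cite{Kurtze17}. The function $V_s$ has an inflection point $\Delta_i$, at which $V_s'-\Omega_c$ is positive and of exact order $\epsilon^2$, and $\Omega_c'=O(\epsilon)$. At that point, for $\epsilon=0$, we have $V_s'''<0$ and $V_s'''<\Omega_c''$, and $r$ is less than the smaller zero of
\begin{equation}
 P(r)=1-(1+b)r+br^2/2 .
\end{equation}

We measure speeds from $V_s(\Delta_i)$, and let $W(c)$ be the spacing of uniform flow at speed $c$. Thus $W'=1/V_s'$. Only small $c$ will occur. A function of $s$ will also stand for the operator obtained by putting $s=\partial_t$, and $C$ will denote various positive constants.

Suppose one car has speed $c+w(t)$ and the headway behind it is $W(c)+h(t)$. The follower then has speed $c+w-\dot h$, and (\ref{model}) becomes
\begin{equation}
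 Dh=(1+\tau se^{st_d})w-V_s'\,\mathcal N(h,\dot h,w),\qquad
 D=\tau s^2e^{st_d}+(1+\lambda)s+V_s',
 \label{heq}
\end{equation}
where $\mathcal N$ collects the nonlinear terms of $\tau A/V_s'$. We will need the operators
\begin{equation}
 G=(V_s'+\lambda s)/D,\qquad Q=(1-G)/s,\qquad \Gamma=V_s's/D ,
\end{equation}
and we write $G_c$ when the base speed matters.

Put $\varsigma=\sin(\omega t_d/2)/(\omega t_d/2)$. Direct calculation gives
\begin{align}
 |D(i\omega)|^2-|V_s'+i\lambda\omega|^2={}&2\tau(\Omega_c-V_s')\,\omega^2\cos\omega t_d \nonumber\\
 &+\tau^2\omega^4\Big[1+\frac{br^2\varsigma^2}{2}-(1+b)r\varsigma\cos\frac{\omega t_d}{2}\Big].
 \label{modulus}
\end{align}
The bracket is at least $P(r|\varsigma|)\ge P(r)>0$. For $\epsilon=c=0$, then, $D$ has no imaginary zeros at this delay or any shorter one. Its zeros are in the left half plane for $t_d=0$, so they remain there. By the standard theory of retarded equations \cite{HVL}, $1/D$, $G$, $Q$ and $\Gamma$ are convolutions with causal, exponentially decaying kernels, uniformly for small $\epsilon$ and $c$. Both $G$ and $\Gamma$ gain one derivative.

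For small $s$ we write
\begin{equation}
 \log G_c=-W's+\nu s^2+\mu s^3-\chi s^4+\cdots,\qquad \nu=\tau(\Omega_c-V_s')/V_s'^2 .
 \label{logG}
\end{equation}
We call $c$ stable if $\nu(c)>0$. In that case (\ref{modulus}) gives $|G_c(i\omega)|<1$ for all $\omega\ne0$. For $\epsilon=c=0$ the same inequality holds, and
\begin{equation}
 \chi=\frac{\tau^2P}{2V_s'^2},\qquad
 6V_s'^3\mu=1+3\lambda-\frac{3b^2r}{2}=bP+\frac{(1-br)(br+b-1)}{2}.
 \label{muchi}
\end{equation}
Since $P(1/b)<0$ we have $br<1$, and so $\mu>0$. We may therefore choose units of time and length in which $\mu=1$ and $W'''=12$ at $c=0$. Then
\begin{gather}
 W(c)=\Delta_i+qc+2c^3+O(c^4),\nonumber\\
 \nu(\epsilon a)=\epsilon^2\hat\nu(a)+O(\epsilon^3),\qquad \hat\nu(a)=-\nu_0+\nu_1a+\nu_2a^2,
\end{gather}
with $q$, $\nu_0$ and $\nu_2$ positive. From now on $\chi$ denotes the value (\ref{muchi}).

Let $a_s$ be the larger modulus of the two zeros of $\hat\nu$, and let
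\begin{equation}
 a_*^2=\frac{5\nu_0}{\nu_2+4\chi}.
 \label{astar}
\end{equation}
Our last assumption is that $a_*>a_s$, and we call $a_s<|a|<a_*$ the metastable range. The assumption is automatic when $\Omega_c$ is constant, as in the optimal velocity and full velocity difference models with or without delay. For then $\nu_1=0$ and $\nu_2=6\tau$, so (\ref{muchi}) gives $\nu_2/\chi=24V_s'^3\mu/bP\ge4$ and $a_*^2\ge5a_s^2/2$.

We now solve (\ref{heq}). The value $B$ of its nonlinear term satisfies
\begin{equation}
 B=\mathcal N\big(Qw-(V_s'/D)B,\ (1-G)w-\Gamma B,\ w\big).
 \label{Beq}
\end{equation}
For small, bounded, continuous $w$ this is a contraction, and it defines a smooth map $B[w]=O(w^2)$. Label the cars by $m=-n$, which increases upstream, and let $u_m(t)$ be the speed of car $m$. Then
\begin{equation}
 u_{m+1}=S[u_m],\qquad S[u]=c+Gw+\Gamma B[w]=u-\partial_tH[u],
 \label{S}
\end{equation}
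where $w=u-c$ and $H[u]$ is the headway. On constants $H=W$. The map $S$ is causal and does not depend on the choice of $c$. If traffic is uniform until the leading car begins a maneuver, the iterates of $S$ are therefore the exact solution of (\ref{model}), as long as they stay small.

For a Lipschitz function $\Phi(t)$, let $\|f\|_\Phi=\sup e^{\Phi}|f|$. There is an $\alpha_0>0$, independent of $\epsilon$, such that our convolutions are uniformly bounded in all norms with $|\Phi'|\le2\alpha_0$. The linearization of (\ref{Beq}) is a contraction in each of these norms. Hence for small $u$ and $\tilde u$, and $|\Phi'|,|\Psi'|\le\alpha_0$,
\begin{equation}
 \|S'[u]f\|_\Phi\le C\|f\|_\Phi,\qquad
 \|(S'[u]-S'[\tilde u])f\|_{\Phi+\Psi}\le C\|u-\tilde u\|_\Psi\|f\|_\Phi .
 \label{local}
\end{equation}

\section{\label{sec:fronts}Fronts and the spacings they connect}

A front is a solution $u_m(t)=\phi(t-\theta m)$ with limits $c_\pm=\phi(\pm\infty)$. Each car meets it a time $\theta$ after the car ahead, so we call $\theta$ the lag. Note that $c_-$ is the {\it upstream\/} state. By (\ref{S}), we have a front if $w=\phi-c$ satisfies
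\begin{equation}
 Lw+B[w]=\hbox{const},\qquad L=(G-e^{-\theta s})/\Gamma .
 \label{profile}
\end{equation}
Along any front the quantity
\begin{equation}
 Y[u](t)=\int_t^{t+\theta}u\,dt'-H[u](t+\theta)
\end{equation}
is constant, because its derivative is $S[u](t+\theta)-u(t)$. In particular $\theta$ equals the divided difference $W[c_-,c_+]$.

To find kinks we take $c=0$ and put $u=\epsilon U(z)$, $z=\epsilon t$ and $\theta=q+\epsilon^2\sigma$. By (\ref{Beq}), each Taylor term of $B$ is built from finitely many products and convolutions with exponentially decaying kernels. We may therefore expand under the integrals. If $U$ has four bounded derivatives, then uniformly in $z$
\begin{align}
 \epsilon^{-3}(Y+\Delta_i)={}&U''+\sigma U-2U^3\nonumber\\
 &+\epsilon\big[\hat\nu(U)U'-\chi U'''+e_1UU''+e_2U'^2+e_3U^4\big]+O(\epsilon^2).
 \label{Y}
\end{align}
The terms without derivatives follow from $Y[c]=\theta c-W(c)$. The terms linear in derivatives follow from (\ref{logG}), since the linearization of $Y$ about a constant $c$ is $(e^{\theta s}G_c-1)/s$. The constants $e_i$ will not be needed. Equation (\ref{Y}) is the traveling-wave form of the corrected mKdV equation.

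We also need operator bounds. Write $\epsilon^{-3}B=-2U^3+\mathcal E[U]$. The nonlinear part of $Y$ is $e^{\theta s}(V_s'/D)B$. In $Y$ the term $u^2$ is absent, and $u\dot u$ has a coefficient of order $\epsilon$. So the symbol $B_2(s_1,s_2)$ of the quadratic part of $B$, which is bounded and analytic near the imaginary axes, obeys
\begin{equation}
 B_2(0,0)=0,\qquad \nabla B_2(0,0)=O(\epsilon).
 \label{B2}
\end{equation}
The symbol of the cubic part is $-2$ at the origin, and the higher terms contribute $O(\epsilon)$ to $\mathcal E$.

Let $\mathcal A^l$, for a large integer $l$, be the Banach algebra of functions $y_1+y_2\tanh z+f(z)$, with $y_i$ constant and $f\cosh\gamma_1z$ in the Sobolev space $H^l$. Here $\gamma_1>0$ is small and fixed. Expanding the convolutions to second order and using (\ref{B2}) shows that $\mathcal E=O(\epsilon)$ as a map into $\mathcal A^{l-2}$. Expanding to first order shows that $\mathcal E=O(1)$ as a map into $\mathcal A^{l-1}$. Thus
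\begin{equation}
 (1-\epsilon\partial_z)\mathcal E=O(\epsilon)\quad\hbox{from bounded sets of $\mathcal A^l$ to $\mathcal A^{l-2}$},
 \label{E1}
\end{equation}
and the same holds for its derivatives with respect to $U$.

Now put $s=\epsilon\kappa$ and $\langle\kappa\rangle=1+|\kappa|$, with $\kappa$ in a strip slightly wider than $|\re\kappa|\le\gamma_1$. For $|s|$ below a small constant $s_0$, (\ref{logG}) gives $\epsilon^{-2}L=\sigma+\kappa^2+O(\epsilon\langle\kappa\rangle^3)$. For $|s|\ge s_0$, $|G|$ is bounded away from 1, so $|L|\ge|s|/C$. Hence $Z=(\sigma+1-\epsilon^{-2}L)^{-1}$ satisfies
\begin{equation}
 |Z|\le C(1+\epsilon|\kappa|)\langle\kappa\rangle^{-2},\qquad |Z-(1-\kappa^2)^{-1}|\le C\epsilon .
 \label{Z}
\end{equation}
Bounds in the strip imply corresponding operator bounds on $\mathcal A^l$. Equation (\ref{profile}) takes the form
\begin{equation}
 U=Z\big[(\sigma+1)U-2U^3+\mathcal E[U]-I\big],\qquad U(0)=0,
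 \label{fixed}
\end{equation}
where $I$ is an unknown constant and the last condition fixes the position.

By (\ref{E1}) and (\ref{Z}), this is an $O(\epsilon)$ perturbation in $\mathcal A^l$ of the equation $U''+\sigma U-2U^3=I$. That equation has the solution
\begin{equation}
 U_0=-a\tanh|a|z,\qquad \sigma=2a^2,\qquad I=0 .
\end{equation}
The operator $\partial_z^2+\sigma-6U_0^2$ is Fredholm of index zero, and $U_0'$ spans both its kernel and its cokernel. The condition at $z=0$ removes the kernel. The unknown $I$ fills the cokernel, since $\int U_0'\,dz\neq0$.

The implicit function theorem now gives a locally unique exact kink $U=U_0+O(\epsilon)$, which approaches its limits exponentially. Differentiating (\ref{fixed}) with respect to $\sigma$ costs a fixed number of $z$-derivatives. Since $l$ is at our disposal, the first two $\sigma$-derivatives of $U-U_0$ are also $O(\epsilon)$. We may thus label the kinks by $a=U(-\infty)$, and write $U(+\infty)=K(a)$. The function $(K(a)+a)/\epsilon$ is bounded in $C^2$. All of this is uniform on a compact range of $|a|$, which we take to lie above $a_s$ and to contain $a_*$ in its interior.

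To compute $K$, we set (\ref{Y}) equal to a constant, multiply by $U'$, and integrate. The part without derivatives equals that constant at both ends, up to $O(\epsilon^2)$, so we may subtract its linear interpolant. The cubic term then contributes $(K-a)^3(K+a)/2$. We also have
\begin{equation}
 \int U_0'^2dz=\frac{4|a|^3}{3},\qquad \int U_0^2U_0'^2dz=\frac{4|a|^5}{15},\qquad \int U_0''^2dz=\frac{16|a|^5}{15}.
\end{equation}
The $\nu_1$ term vanishes at this order, and the $e_i$ terms give a multiple of $a^5$. The result is
\begin{equation}
 K(a)=-a-\epsilon\sgn(a)F(a)+\epsilon e_4a^2+O(\epsilon^2),\qquad
 F(a)=\frac{\nu_0}{3}\Big(1-\frac{a^2}{a_*^2}\Big),
 \label{K}
\end{equation}
for some constant $e_4$. Interpolating with the $C^2$ bound, the remainder is $o(\epsilon)$ in $C^1$. This is the exact version of the relation between spacings in Ref.~\cite{Kurtze17}.

The important step is to apply $K$ twice. The $e_4$ terms cancel, leaving
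\begin{equation}
 K^2(a)=a+2\epsilon\sgn(a)F(a)+o(\epsilon)\quad\hbox{in }C^1 .
 \label{K2}
\end{equation}
For each sign of $a$, $K^2$ is therefore increasing, with slope less than $1-\epsilon/C$, and it has exactly one fixed point $a_*^\pm=\pm a_*+o(1)$. The map $K$ exchanges these two points. The iterates $a_j=K^j(a_0)$ alternate in sign, and if $a_*^-<a_0<a_*^+$ then $|a_{j+1}|>|a_{j-1}|$ for all $j$. They converge geometrically to the cycle, with the asymptotic ratio $1-4\epsilon\nu_0/3a_*+o(\epsilon)$ per pair of kinks.

Let $c_j=\epsilon a_j$, and let $\theta_j$ be the lag of the kink from $c_{j-1}$ to $c_j$. Then
\begin{equation}
 \theta_{j+1}-\theta_j=(c_{j+1}-c_{j-1})\,W[c_{j-1},c_j,c_{j+1}],
 \label{lags}
\end{equation}
and the second divided difference is $2\epsilon a_{j-1}+O(\epsilon^2)$. So successive kinks separate exactly when $a_*^-<a_0<a_*^+$. On the cycle itself they travel together, and they are the selected kink and antikink of Ref.~\cite{KS}. Small disturbances have the lag $W'(c_\pm)\approx q+6\epsilon^2a^2$, while $\theta\approx q+2\epsilon^2a^2$. Thus
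\begin{equation}
 W'(c_-)>\theta,\qquad W'(c_+)>\theta\qquad\hbox{for a kink.}
 \label{under}
\end{equation}

One more front is needed to end the train. Fix $\epsilon$ and a stable speed $c$ with $W''(c)\neq0$, and let $\nu$ and $W''$ denote values at $c$. We seek a front between $c-\eta$ and $c+\eta$, for small $\eta$. The end states fix the constant in (\ref{profile}) and the lag $\theta=W'(c)+O(\eta^2)$. Put $u=c+\eta U(z)$, $z=\eta t$ and $s=\eta\kappa$.

Now $\eta^{-2}B=-W''U^2/2+\mathcal E$, with $\mathcal E=O(\eta)$ from $\mathcal A^l$ to $\mathcal A^{l-1}$. For small $s$ we have $\eta^{-1}L=\nu\kappa+O(\eta\langle\kappa\rangle^2)$, and elsewhere $|L|\ge|s|/C$. So $(\nu-\eta^{-1}L)^{-1}$ is bounded by $C/\langle\kappa\rangle$, and differs from $1/\nu(1-\kappa)$ by $O(\eta)$. As before, (\ref{profile}) is an $O(\eta)$ perturbation of a differential equation, this time
\begin{equation}
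 \nu U'=W''(U^2-1)/2,\qquad U_0=-\tanh(W''z/2\nu).
\end{equation}
Let $k_0=|W''|/2\nu$, and take $\gamma_1<k_0$. The linearization $\nu(\partial_z+2k_0\tanh k_0z)$ is surjective, with kernel spanned by $U_0'$. We obtain an exact front with $U(0)=0$, which we call a shock. It approaches its limits exponentially, and it has $|c_+|<|c_-|$ and
\begin{equation}
 W'(c_-)>\theta>W'(c_+).
 \label{lax}
\end{equation}
The permitted range of $\eta$ is uniform on compact sets of $c$.

\section{\label{sec:stability}Stability of a single front}

In the frame of a front, perturbations evolve from car to car by $T=e^{\theta s}S'[\phi]$, and $T\phi'=\phi'$. We first locate the spectrum of $T$ with a weight adapted to the front. We then pass to the much weaker weights that a train of fronts requires.

For a kink, let $\gamma=|a|$ and let $|f|_\gamma$ be the $L^2$ norm of $e^{-\gamma z}f$. Symbols are then evaluated at $s=\epsilon\kappa$ with $\kappa=\gamma+ik$. Let $\varpi=\min(1+|k|,1/\epsilon)$. The quadratic part of $B$ contributes
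\[
 2\epsilon^{-1}U\,B_2(0,\epsilon\kappa)f+2U'\,\partial_1B_2(0,\epsilon\kappa)f+O(\epsilon|f|_\gamma)
\]
to $\mathcal E'[U]f$. By (\ref{B2}), these two symbols are bounded by $C\epsilon^2\varpi^2$ and $C\epsilon\varpi$, respectively. The higher terms contribute $O(\epsilon|\varpi f|_\gamma)$. Hence
\begin{equation}
 |\mathcal E'f|_\gamma\le C\epsilon|\varpi^2f|_\gamma .
 \label{E2}
\end{equation}
Write $T=1+\epsilon^3\mathcal L$, so that
\begin{equation}
 \mathcal L=p+g\,(-6U^2+\mathcal E'),\qquad p=\epsilon^{-3}(e^{\theta s}G-1),\quad g=\epsilon^{-1}e^{\theta s}\Gamma .
\end{equation}
We have $|p|\le C\varpi^3$ and $|g|\le C\varpi$. As $\epsilon\to0$, $p\to\kappa^3+\sigma\kappa$ and $g\to\kappa$, locally uniformly.

Consider a spectral parameter $\zeta=1+\epsilon^3\Lambda$ with $1-\epsilon^3\gamma^3\le|\zeta|\le C$. This suffices, because $T$ is uniformly bounded. For $|s|\le s_0$, (\ref{logG}) gives
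\begin{equation}
 \log|e^{\theta s}G|\le\epsilon^3\big(C-2\gamma k^2-\chi\epsilon k^4/2\big),
 \label{damp}
\end{equation}
while for $|s|\ge s_0$ the modulus is bounded away from 1. So for a large fixed $\Lambda_0$,
\begin{equation}
 R=(\Lambda+\zeta\Lambda_0-p)^{-1}\quad\hbox{obeys}\quad |R|\le C/(\varpi^2+\epsilon\varpi^4).
 \label{R}
\end{equation}
By (\ref{E2}), $\mathcal E'R=O(\epsilon)$ and $\mathcal E'Rg=O(\epsilon^{1/2})$ in operator norm. Therefore
\[
 \tilde R=(R^{-1}-g\mathcal E')^{-1}=R+Rg(1-\mathcal E'Rg)^{-1}\mathcal E'R
\]
exists, with $\tilde R=R+O(\epsilon)$ and $\tilde Rg=Rg+O(\epsilon^{1/2})$. It follows that
\begin{equation}
 \Lambda-\mathcal L=\tilde R^{-1}\big[1-\zeta\Lambda_0R+6RgU_0^2+O(\epsilon^{1/2})\big].
 \label{factor}
\end{equation}

For large $|\Lambda|$ we combine (\ref{R}) with $|R^{-1}|\ge|\Lambda|-C\varpi^3$. This gives $|R|+|Rg|\le C|\Lambda|^{-1/3}$, so the bracket is invertible. For bounded $\Lambda$, the symbols $R$ and $Rg$ converge uniformly in $k$, because they converge locally and are $O(1/\varpi)$. The resolvent of $\mathcal L$ therefore converges in norm to that of
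\begin{equation}
 \mathcal L_0f=f'''+2a^2f'-6(U_0^2f)',
\end{equation}
wherever the latter exists in our region.

The linearized Miura transformation $\mathcal M=\partial_z+2|a|\tanh|a|z$ satisfies
\begin{equation}
 \mathcal M\mathcal L_0=(\partial_z^3-4a^2\partial_z)\mathcal M .
\end{equation}
The constant-coefficient operator on the right has its spectrum in $\re\Lambda\le-3\gamma^3$. Since $\mathcal L_0$ is a relatively compact perturbation of it, $\mathcal L_0$ has only eigenvalues to the right of that line. The corresponding eigenfunctions and generalized eigenfunctions are annihilated by $\mathcal M$, so they are multiples of $U_0'$. The only such eigenvalue is thus a simple one at zero. The spectral projections around it converge in norm. We conclude that {\it outside some circle of radius less than one, the spectrum of $T$ is a single simple eigenvalue.}

The same argument applies to a shock. We use the norm $|f|_\gamma+|f|_{-\gamma}$ with $\gamma=k_0$, and put $T=1+\eta^2\mathcal L$ and $\varpi=\min(1+|k|,1/\eta)$. In place of (\ref{E2}) and (\ref{damp}), on each of the two lines $\re\kappa=\pm\gamma$ we have
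\[
 |\mathcal E'f|\le C\eta|\varpi f|,\qquad \log|e^{\theta s}G_c|\le\eta^2(C-\nu k^2/2).
\]
Hence $|R|\le C/\varpi^2$, and the error in (\ref{factor}) is $O(\eta)$. The limit is $\mathcal L_0f=\nu(f'+2k_0f\tanh k_0z)'$. Multiplying $f$ by $\cosh k_0z$ turns this into the self-adjoint operator $\nu[\partial_z^2-k_0^2+2k_0^2\sech^2k_0z]$. Its spectrum consists of a simple eigenvalue at zero and the half line below $-\nu k_0^2$. The conclusion in italics follows again.

From here on the front is fixed, and its end states are stable. Let
\begin{equation}
 \varrho_\pm(\gamma)=\sup_{\re s=\gamma}|e^{\theta s}G_{c_\pm}(s)| .
\end{equation}
By (\ref{logG}) and stability, for small $\gamma$
\begin{equation}
 \log\varrho_\pm(\gamma)=-\gamma\,[W'(c_\pm)-\theta]+O(\gamma^2).
 \label{rho}
\end{equation}
Choose $\gamma_\pm$ with the sign of $W'(c_\pm)-\theta$, and let $\Phi(t)=-\gamma_\pm t$ for $\pm t\ge0$. We claim that if $\gamma_\pm$ are small enough, then for any $\rho$ with $\max_\pm\varrho_\pm(\gamma_\pm)<\rho<1$ there is a bounded linear functional $y$ such that
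\begin{equation}
 \|T^nf-y(f)\phi'\|_\Phi\le C\rho^n\|f\|_\Phi\qquad\hbox{for all }n\ge0.
 \label{decay}
\end{equation}

To prove this, let $T_\pm=e^{\theta s}G_{c_\pm}$, and let $\psi_\pm$ be smooth cutoffs to the two half lines, with sum one. The difference $T^n-\sum_\pm\psi_\pm T_\pm^n\psi_\pm$ gains a derivative, and by (\ref{local}) it gains exponential decay at both ends. It is therefore compact. By Wiener's lemma, $T_\pm$ has spectral radius $\varrho_\pm(\gamma_\pm)$ in the norm with the single slope $-\gamma_\pm$. So the spectrum of $T$ in $|\zeta|\ge\rho$ consists of finitely many eigenvalues of finite multiplicity. It remains to show that their eigenfunctions lie in the space used above.

At the end $t\to+\infty$ of a kink this is immediate, since the present weight is the stronger one there. At each other end, let $\hat\gamma$ be $3/2$ times the exponent used above, so that $\hat\gamma=3\epsilon|a|/2$ for a kink and $\hat\gamma=\mp3\eta k_0/2$ for a shock. Expanding (\ref{logG}) about the end state, as in (\ref{damp}), we find that $\log\varrho_\pm(\hat\gamma)$ is to leading order $-21\epsilon^3|a|^3/8$ or $-3\eta^2\nu k_0^2/4$. Both are negative. For small $\gamma_\pm$ we therefore have $\varrho_\pm(\hat\gamma)<\rho$. By the three-lines theorem, the symbol of $\zeta-T_\pm$ has no zeros in the strip between $\gamma_\pm$ and $\hat\gamma$.

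An eigenfunction $f$ satisfies
\[
 (\zeta-T_\pm)\psi_\pm f=\psi_\pm(T-T_\pm)f+[\psi_\pm,T_\pm]f .
\]
By (\ref{local}), the right side decays faster than $f$ by a fixed exponential factor. Inverting $\zeta-T_\pm$ improves the decay of $f$ by that factor, and finitely many repetitions give $f=O(e^{\hat\gamma t})$ at that end. Generalized eigenfunctions are treated in the same way. For small $\gamma_\pm$, $\rho$ exceeds the radius found above, so there is at most one eigenvalue in $|\zeta|\ge\rho$, and it is simple. It must be $\zeta=1$, with eigenfunction $\phi'$. This proves (\ref{decay}).

\section{\label{sec:long}Long-time behavior}

We can now state the main result.

\medskip\noindent{\bf Theorem.} {\it Assume the conditions of Section \ref{sec:map}, and fix $\underline a$ with $a_s<\underline a<a_*$. For every sufficiently small $\epsilon$ there is an $\eta_0>0$ with the following property.

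Let traffic be uniform initially, at a speed $c_0=\epsilon a_0$ with $|a_0|\ge\underline a$ and $a_*^-<a_0<a_*^+$. Let $N\ge1$ be arbitrary, and put $c_j=\epsilon K^j(a_0)$ for $j\le2N$. Put $J=2N+1$, and let $c_J$ be any speed with the sign of $c_{2N}$ and $0<|c_{2N}|-|c_J|<\eta_0$. Let $\phi_j$ be the front from $c_{j-1}$ to $c_j$. Its lag $\theta_j$ increases strictly with $j$.

Then there is a bounded time interval and a nonempty set of continuous speed histories of the leading car, equal to $c_0$ before that interval and to $c_J$ after it, and open among such histories in the supremum norm. For each of them, the solution of (\ref{model}) satisfies
\begin{equation}
 \sup_t\Big|u_m(t)-c_0-\sum_{j=1}^{J}\big[\phi_j(t-\theta_jm-t_j)-c_{j-1}\big]\Big|\le Ce^{-m/C}
 \label{main}
\end{equation}
for some constants $t_j$. If $c_0$ is within $\eta_0$ of $\epsilon a_*^+$ or $\epsilon a_*^-$, then $c_J=c_0$ is allowed for every $N$.}\medskip

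The fronts $\phi_1,\dots,\phi_{2N}$ are kinks, and their lags increase by (\ref{lags}). The last front is a shock. For small $\eta_0$ it exists, has stable end states, and has a lag close to $W'(c_{2N})>\theta_{2N}$. The last sentence of the theorem holds because $c_{2N}$ lies strictly between $c_0$ and the selected speed. It remains to prove (\ref{main}).

The idea is that all small disturbances are swept into the shock. We therefore use a weight that is smallest at the shock and grows away from it in both directions. Write $q_j=W'(c_j)$. By (\ref{under}) and (\ref{lax}), $q_j>\theta_{j+1}$ for all $j<J$, and $q_J<\theta_J$. Choose $\gamma_J<0$ and $\beta_J=0$. Then for $j=J-1,J-2,\dots$ in turn, choose
\begin{equation}
 \gamma_j>\frac{\beta_{j+1}}{q_j-\theta_{j+1}}\quad(j\ge0),\qquad
 \beta_j=\beta_{j+1}+\gamma_j(\theta_{j+1}-\theta_j)\quad(j\ge1).
\end{equation}
(These $\gamma_j$ are unrelated to the exponent in $\mathcal A^l$.) This gives
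\begin{equation}
 \beta_j<\gamma_i(q_i-\theta_j)\qquad\hbox{for $i=j-1$ and $i=j$.}
\end{equation}
The inequalities survive if we multiply all the $\gamma_j$ and $\beta_j$ by a small common factor. By (\ref{rho}), we can then apply (\ref{decay}) to front $j$, with slopes $\gamma_{j-1}$ and $\gamma_j$ and with a rate $\rho_j$ such that
\begin{equation}
 \rho_je^{\beta_j}<1 .
 \label{contract}
\end{equation}

Let $\Phi_m(t)$ be continuous and vanish at $t=\theta_Jm$, with slope $-\gamma_j$ between $\theta_jm$ and $\theta_{j+1}m$. Here $\theta_0=-\infty$ and $\theta_{J+1}=+\infty$. Then $\Phi_m\ge0$ and $\Phi_m(\theta_jm)=\beta_jm$. We abbreviate the corresponding norm as $\|\cdot\|_m$. It dominates the supremum norm, which is what will control the nonlinear terms.

It is convenient to give the leading car a large label $m_0$, which only changes the constants $t_j$. For shifts $|\xi_j|\le1$, let
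\begin{equation}
 \bar u_m=c_0+\sum_j(\phi_{j,m}-c_{j-1}),\qquad \phi_{j,m}(t)=\phi_j(t-\theta_jm-\xi_j).
\end{equation}
Let $d_j(t)$ be the distance from $t$ to the complement of the interval $(\theta_{j-1}m,\theta_{j+1}m)$. Let $\alpha\le\alpha_0/2$ be an exponential decay rate shared by all the fronts and their first two derivatives. Then
\begin{equation}
 \|\bar u_m-\phi_{j,m}\|_{\alpha d_j}\le C .
 \label{close}
\end{equation}
Define cell $j$ as the set of $t$ that are closer to $\theta_jm$ than to any other $\theta_im$. On that cell,
\begin{equation}
 d_j(t)\ge(m+|t-\theta_Jm|)/C_1 ,
 \label{cell}
\end{equation}
where $C_1$ depends only on the lags. We reduce the common factor until every $|\gamma_j|<\alpha/2C_1$ and $|\gamma_j|<\alpha/2$.

We first estimate how nearly $\bar u_m$ solves the model. Since $S[\phi_{j,m}]=\phi_{j,m+1}$, (\ref{local}) and (\ref{close}) give $|S[\bar u_m]-\bar u_{m+1}|\le Ce^{-\alpha d_j}$. We use this on cell $j$, together with (\ref{cell}) and $\Phi_m\le\max|\gamma_i|\,|t-\theta_Jm|$. The result is
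\begin{equation}
 \|S[\bar u_m]-\bar u_{m+1}\|_{m+1}\le Ce^{-m/C}.
 \label{residual}
\end{equation}

Next we follow a perturbation $f$ through $M$ cars, under $\mathcal T=S'[\bar u_{m+M-1}]\cdots S'[\bar u_m]$. Constants that depend on $M$ will be written $C_M$. Using a partition of unity, split $f=\sum f_j$, with $f_j$ supported within unit distance of cell $j$. By (\ref{cell}),
\begin{equation}
 \|f_j\|_{\Phi_m-\alpha d_j}\le Ce^{-m/C}\|f\|_m .
 \label{fj}
\end{equation}
By (\ref{local}), this bound persists for $M$ steps, with $C_M$ in front. Now replace each factor $S'[\bar u]$ in $\mathcal Tf_j$ by the linearization about front $j$ alone. By (\ref{local}), (\ref{close}) and (\ref{fj}), this changes the result by at most $C_Me^{-m/C}\|f\|_m$ in the norm $\|\cdot\|_{m+M}$.

The new product is a translate of $T^M$ for front $j$, so we can apply (\ref{decay}). Its constant is uniform for $|\xi_j|\le1$. Between the two neighboring fronts, $\Phi_m$ is the weight of (\ref{decay}) plus $\beta_jm$. So there is a number $y_j$, with $|y_j|\le Ce^{-\beta_jm}\|f\|_m$, such that in that region the product differs from $y_j\phi'_{j,m+M}$ by at most $C(\rho_je^{\beta_j})^M\|f\|_m$ in the weighted norm. Outside that region both terms are at most $C_Me^{-m/C}\|f\|_m$ in the weighted norm. For the product this follows from (\ref{fj}), and for the other term from the decay of $\phi_j'$.

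By (\ref{contract}), we can now fix $M$ large, and then $m_0$ large, so that for all $m\ge m_0$
\begin{equation}
 \Big\|\mathcal Tf-\sum_jy_j\phi_{j,m+M}'\Big\|_{m+M}\le\frac14\|f\|_m .
 \label{linear}
\end{equation}

Finally, let $u_m=\bar u_m+f$, with $\|f\|_m$ small. Since $\Phi_m\ge0$, (\ref{local}) gives
\[
 \|S[\bar u_m+f]-S[\bar u_m]-S'[\bar u_m]f\|_{m+1}\le C\|f\|_m^2 .
\]
Apply this and (\ref{residual}) $M$ times, and then use (\ref{linear}). We absorb each term $y_j\phi_j'$ by changing $\xi_j$ to $\xi_j-y_j$, which costs a further $C_M\|f\|_m^2$. The new perturbation $\tilde f$ and shifts $\tilde\xi$ obey
\begin{equation}
 \|\tilde f\|_{m+M}\le\frac14\|f\|_m+C_M\big(\|f\|_m^2+e^{-m/C}\big),\qquad |\tilde\xi-\xi|\le C\|f\|_m .
\end{equation}
Start with $\xi=0$ and $\|f\|_{m_0}\le\delta$, where $\delta$ is small and $m_0$ is large. By induction the perturbation stays small and decays exponentially. The shifts remain below one and converge exponentially. This gives (\ref{main}).

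The tails of $\bar u_{m_0}$ decay faster than the weight grows. We can therefore modify it to equal $c_0$ and $c_J$ exactly outside a long interval, at a cost of less than $\delta/2$. Every continuous history that agrees with the modified one outside the interval, and is uniformly close enough to it inside, has $\|f\|_{m_0}\le\delta$. This completes the proof.

The headways $H[u_m]$ converge along with the speeds, so the plateaus have the spacings $\Delta_j=W(c_j)$. At a late time $t$, the $j$th plateau contains about $(\theta_j^{-1}-\theta_{j+1}^{-1})t$ cars, and so all of them widen without limit. When $a_0>0$ the odd plateaus are jams. When $a_0<0$ they are rarefactions in dense traffic.

The spacings converge to $W(\epsilon a_*^\pm)$, whatever the initial spacing was. Since (\ref{K2}) is an Euler step for $d|a|/dj=\epsilon F(a)$, and the even and odd iterates are each monotonic, we have
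\begin{equation}
 |a_j|=a_*\tanh\Big(\frac{\epsilon\nu_0j}{3a_*}+\tanh^{-1}\frac{|a_0|}{a_*}\Big)+o(1)
 \label{tanhlaw}
\end{equation}
as $\epsilon\to0$ with $a_0$ fixed, uniformly in $j$.

For example, take the optimal velocity model with $V_s=\tanh(\Delta-2)+\tanh2$ and $1/\tau=2(1-\epsilon^2)$, in its original units. To leading order the metastable range is $\epsilon<|\Delta-2|<\sqrt{5/2}\,\epsilon$, and
\begin{equation}
 |\Delta_j-2|\approx\sqrt{5/2}\;\epsilon\,\tanh\big(\sqrt{2/5}\;\epsilon j+\hbox{const}\big).
\end{equation}
The limit for large $j$ is the amplitude found by Komatsu and Sasa.

\section{\label{sec:discussion}Discussion}

We have shown that the kink picked out by the solvability condition has a dynamical role on an open road. No individual kink evolves toward it, in agreement with Ref.~\cite{Kurtze17}, and the first jam keeps its memory of the initial spacing forever. The selection takes place from one jam to the next. Each jam discharges traffic at a spacing a little nearer to the selected one, and after a number of jams of order $1/\epsilon$ the memory is lost. In the patterns we have constructed, the alternation between spacings is orderly and convergent.

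This also changes the reading of the relation (\ref{K}). In Ref.~\cite{Kurtze17} the spacing downstream of a kink was held fixed, on the grounds that drivers do not respond to the cars behind them. But the kink outruns small disturbances, so in its own frame they arrive from upstream and leave downstream. In the theorem, every plateau is determined by the {\it upstream\/} speed $c_0$. None changes when the leading car alters its maneuver within the open set, or its final speed within the allowed interval. The downstream boundary condition is met by the shock. Even a single growing inclusion, $N=1$, is followed by a new plateau, which cannot be seen at leading order in the mKdV equation.

Our results have two limitations. First, the theorem is local in the maneuver. The histories it covers already resemble the final pattern, and we have not estimated how large the basin of attraction is. We have not shown which number of jams, if any, an arbitrary disturbance produces. Nor have we justified the slow evolution of narrow inclusions found in Ref.~\cite{Kurtze17}.

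Second, the leading car is allowed to return to its original speed only when that speed is close to a selected one, and $\eta_0$ depends on $\epsilon$. Elsewhere in the metastable range the theorem holds, but the final speed must be near that of the last plateau. A return to $c_0$ would then require a stronger shock, which we expect to be oscillatory. The proof in Section \ref{sec:long} uses only the ordering of the lags, the exponential tails, and the estimates (\ref{local}) and (\ref{decay}). It would therefore apply unchanged once that shock is shown to exist and to satisfy (\ref{decay}), which seems to us the natural next problem.

\begin{thebibliography}{99}
\bibitem{Bando} M. Bando, K. Hasebe, A. Nakayama, A. Shibata, and Y. Sugiyama, Phys. Rev. E {\bf 51}, 1035 (1995).
\bibitem{Jiang} R. Jiang, Q. Wu, and Z. Zhu, Phys. Rev. E {\bf 64}, 017101 (2001).
\bibitem{Wilson} R. E. Wilson, Phil. Trans. R. Soc. A {\bf 366}, 2017 (2008).
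\bibitem{KS} T. S. Komatsu and S. Sasa, Phys. Rev. E {\bf 52}, 5574 (1995).
\bibitem{Kurtze13} D. A. Kurtze, Phys. Rev. E {\bf 88}, 032804 (2013); arXiv:1206.5195.
\bibitem{Kurtze17} D. A. Kurtze, Phys. Rev. E {\bf 95}, 032221 (2017); arXiv:1612.08500.
\bibitem{KK} B. S. Kerner and P. Konh\"auser, Phys. Rev. E {\bf 50}, 54 (1994).
\bibitem{BW} P. Berg and A. Woods, Phys. Rev. E {\bf 63}, 036107 (2001).
\bibitem{JMS} D. Jacobs, B. McKinney, and M. Shearer, J. Differential Equations {\bf 116}, 448 (1995).
\bibitem{LeFloch} P. G. LeFloch, {\it Hyperbolic Systems of Conservation Laws} (Birkh\"auser, Basel, 2002).
\bibitem{Hattam} L. Hattam, arXiv:1608.03488.
\bibitem{IM} K. Ikeda and T. Miyaji, arXiv:2605.15629.
\bibitem{Sattinger} D. H. Sattinger, Adv. Math. {\bf 22}, 312 (1976).
\bibitem{PW} R. L. Pego and M. I. Weinstein, Commun. Math. Phys. {\bf 164}, 305 (1994).
\bibitem{FP} G. Friesecke and R. L. Pego, Nonlinearity {\bf 12}, 1601 (1999); {\bf 17}, 229 (2004).
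\bibitem{MV} F. Merle and L. Vega, Int. Math. Res. Not. {\bf 2003}, 735 (2003).
\bibitem{Wright} J. D. Wright, J. Dynam. Differential Equations {\bf 21}, 315 (2009).
\bibitem{HW} A. Hoffman and J. D. Wright, arXiv:0909.4520.
\bibitem{LS} X.-B. Lin and S. Schecter, J. Dynam. Differential Equations {\bf 28}, 867 (2016).
\bibitem{GH} L. Gar\'enaux and B. Hilder, arXiv:2503.09522.
\bibitem{HVL} J. K. Hale and S. M. Verduyn Lunel, {\it Introduction to Functional Differential Equations} (Springer, New York, 1993).
\end{thebibliography}

\end{document}
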